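\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\ipl}{\mathbf{IPL}}
\newcommand{\sfo}{\mathbf{S4}}
\newcommand{\gl}{\mathbf{GL}}
\newcommand{\grz}{\mathbf{Grz}}
\newcommand{\For}{\mathit{For}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\rl}[1]{\mathsf{#1}}

\title{The exact scope of level valuations and non-deterministic truth-tables}
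\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Intuitionistic logic and the logics of the modal cube have no finite characteristic matrix, yet they are decided by finite-valued non-deterministic truth-tables from which unsupported rows are deleted. We determine which logics can be treated in this way. A propositional logic has such tables, with the subformulas as columns, if and only if it is decidable in time $2^{O(n)}$, where $n$ is the number of subformulas. With polynomially many auxiliary columns, a single deletion rule of the shape used for intuitionistic logic decides exactly the logics in PSPACE. The corresponding level valuations characterize exactly the recursively enumerable logics. Kearns's original levels, generated by necessitation, are much weaker: no finite non-deterministic matrix with such levels characterizes $\gl$, $\grz$ or $\mathbf{S4.3}$. For $\gl$, this answers a question of Coniglio, Paw{\l}owski and Skurt.
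\end{abstract}

{\bf MSC class:} 03B50; 03B45; 03B25; 03B22; 68Q19

\section{Introduction}

Finite truth-tables were ruled out for intuitionistic propositional logic ($\ipl$) by G\"odel~\cite{God32}, and for the Lewis modal systems by Dugundji~\cite{Dug40}. In 1981, Kearns found a way around the second result~\cite{Kea81}. He started from what is now called a non-deterministic matrix, or Nmatrix~\cite{AL01}, and discarded valuations in infinitely many stages, called \emph{levels}, until necessitation became sound. His construction was later carried over to further modal logics~\cite{CFP15,OS16}, but it came without an algorithm.

Gr\"atz supplied one for $\mathbf{KT}$ and $\sfo$~\cite{Gra22}. One writes down the branching table of a formula and repeatedly deletes every row that lacks a suitable \emph{supporting} row. Leme, Coniglio and Lopes~\cite{LCL} obtained $3$-valued tables of this kind for $\ipl$. They also changed the notion of level: their levels are generated by the support condition itself, applied to valuations of the whole language. Tables are now available for all fifteen logics of the modal cube~\cite{LOPC25}.

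Each of these results concerns a particular logic or a finite list of logics, and the reach of the method has remained unknown. Its extension to other systems is proposed in~\cite{LCL}. Coniglio, Paw{\l}owski and Skurt expect many such extensions, but single out L\"ob's axiom as a case in which it is uncertain whether Nmatrices can be used at all~\cite[Section~5.2]{CPS24}.

The aim of this paper is to answer these questions. For the method of supports we obtain necessary and sufficient conditions. They hold for every finitary structural logic in a finite signature with a binary connective.

\begin{center}
\small
\begin{tabular}{llll}
\toprule
Columns & Deletion rules & Logics obtained & \\
\midrule
subformulas & finitely many & decidable in time $2^{O(n)}$ & Thm.~\ref{thm:exp}\\
polynomially many & finitely many & in EXPTIME & Cor.~\ref{cor:exp}\\
polynomially many & one, shaped as for $\ipl$ & in PSPACE & Thm.~\ref{thm:pspace}\\
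all formulas & either kind & recursively enumerable & Thm.~\ref{thm:re}\\
\bottomrule
\end{tabular}
\end{center}

\noindent
So the existence of truth-tables in this wider sense depends only on computational complexity. It requires neither Kripke completeness nor the finite model property. For Kearns's levels the answer is different. We prove a G\"odel--Dugundji theorem for them, which excludes every extension of infinite depth of $\gl$, $\grz$ or $\mathbf{S4.3}$ (Theorem~\ref{thm:kearns}). Hence the change of definition made in~\cite{LCL} strictly increases the power of level valuations.

Section~\ref{sec:prelim} defines support systems. Section~\ref{sec:kearns} contains the negative result, and can be read independently of what follows it. Section~\ref{sec:exp} characterizes the logics with truth-tables. Sections~\ref{sec:re} and~\ref{sec:pspace} treat the intuitionistic form of the deletion rule, first for level valuations and then for tables. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:final} lists what remains open.

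\section{Preliminaries: Logics, Nmatrices and support systems}\label{sec:prelim}

Fix a finite signature containing a binary connective $*$, and let $\For$ be the set of its formulas in the variables $p_0,p_1,\ldots$ A \emph{logic} $\bL$ is a Tarskian and finitary consequence relation $\vdash$ on $\For$ which is structural, that is, preserved by substitutions. A \emph{theory} is a set closed under $\vdash$. By the complexity of $\bL$ we mean that of deciding $\Gamma\vdash\varphi$ for finite $\Gamma$. The input is written with each subformula listed once, and its \emph{size} $n$ is the number of distinct subformulas.

A \emph{domain} is a non-empty set of formulas closed under subformulas, such as $\For$ or the set $\sub(\delta)$ of subformulas of $\delta$. For a domain $\Lambda$ and $k\geq1$, let $\Lambda^{[k]}$ consist of the $*$-products of at most $k$ members of $\Lambda$, with repetitions and any bracketing. This is again a domain. It has $O(|\Lambda|^k)$ members, and $\Lambda^{[1]}=\Lambda$.

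\begin{definition}[Nmatrices, \cite{AL01}]
An \emph{Nmatrix} $\M$ consists of a set $\V$ of values, a subset of \emph{designated} values and, for each $m$-ary connective $\#$, a function $\tilde\#$ from $\V^m$ to the non-empty subsets of $\V$. A \emph{partial valuation} on a domain $\Lambda$ is a map $v:\Lambda\to\V$ such that $v(\#(\alpha_1,\ldots,\alpha_m))\in\tilde\#(v(\alpha_1),\ldots,v(\alpha_m))$ whenever $\#(\alpha_1,\ldots,\alpha_m)\in\Lambda$. If $\Lambda=\For$, it is a \emph{valuation}.
\end{definition}

An \emph{RNmatrix} is an Nmatrix with a chosen set of valuations~\cite{CT22}. Every logic has a $2$-valued one, given by the characteristic functions of its theories. What matters, therefore, is how the set is chosen. The next definition abstracts the choice made in~\cite{Gra22,LCL}.

\begin{definition}[Support systems]\label{def:system}
A \emph{support system} $\Sy$ consists of a finite Nmatrix, a set $\V_0\subseteq\V$, and finitely many \emph{rules} $(a,Y,R)$, where $a\in\V$, $Y\subseteq\V$ and $R\subseteq\V^2$. A \emph{row} on $\Lambda$ is a partial valuation on $\Lambda$ that sends variables into $\V_0$.

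A \emph{demand} of a row $v$ is a rule $(a,Y,R)$ together with some $\alpha\in\Lambda$ such that $v(\alpha)=a$. A row $w$ on $\Lambda$ \emph{supports} this demand if
\[
w(\alpha)\in Y\quad\text{and}\quad (v(\beta),w(\beta))\in R\ \text{ for every other }\beta\in\Lambda.
\]
\end{definition}

\begin{definition}[Levels]
Let $\Lv_0(\Lambda)$ be the set of rows on $\Lambda$. Let $\Lv_{n+1}(\Lambda)$ consist of the members of $\Lv_n(\Lambda)$ all of whose demands have a support in $\Lv_n(\Lambda)$. The members of $\Lv(\Lambda)=\bigcap_n\Lv_n(\Lambda)$ are said to \emph{survive}, and those of $\Lv(\For)$ are the \emph{level valuations}. For $\Gamma\cup\{\varphi\}\subseteq\Lambda$, write $\Gamma\models_\Lambda\varphi$ if every surviving row on $\Lambda$ that designates all of $\Gamma$ designates $\varphi$.
\end{definition}

For finite $\Lambda$, the set $\Lv(\Lambda)$ is the table left by the deletion algorithm.

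\begin{definition}[Persistent and simple systems]
A \emph{persistent} system is given by a preorder $\preceq$ on $\V$, extended pointwise to rows, and finitely many pairs $(U_j,F_j)$ of subsets of $\V$. Its support condition is:
\[
\text{if $v(\alpha)\in U_j$, there must be a row $w\succeq v$ with $w(\alpha)\in F_j$.}
\]
Formally, its rules are $(a,\{b\in F_j\mid a\preceq b\},\preceq)$ for $a\in U_j$. It is \emph{simple} if there is only one pair.
\end{definition}

\begin{example}
The system for $\ipl$ in~\cite{LCL} is simple. It has $\V=\{\mathbf T,\mathbf U,\mathbf F\}$, $\V_0=\{\mathbf T,\mathbf F\}$ and the pair $(\{\mathbf U\},\{\mathbf F\})$, and $a\preceq b$ means that $a=\mathbf T$ implies $b=\mathbf T$. Its level valuations and truth-tables are those defined above. Gr\"atz's tables for $\sfo$ also come from a simple system.
\end{example}

Call a set of rows on $\Lambda$ \emph{self-supporting} if it contains a support for every demand of each of its members.

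\begin{lemma}\label{lem:basic}
In every support system:
\begin{enumerate}
\item[(a)] $\Lv(\Lambda)$ is the largest self-supporting set of rows on $\Lambda$.
\item[(b)] (Co-analyticity) The restriction of a surviving row to a smaller domain survives.
\item[(c)] $\Gamma\models_{\For}\varphi$ iff $\Gamma\cap\Lambda\models_\Lambda\varphi$ for some finite domain $\Lambda$ containing $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The rows form a closed subset of the compact space $\V^\Lambda$. For a fixed rule and formula, making the demand is a clopen condition on $v$, and supporting it is a closed condition on $(v,w)$. By induction, every $\Lv_n(\Lambda)$ is closed. The supports in $\Lv_n(\Lambda)$ of a demand of a surviving row thus form a decreasing sequence of non-empty closed sets, so some support survives. Conversely, a self-supporting set lies in every $\Lv_n(\Lambda)$, by induction.

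(b) The restrictions of the members of a self-supporting set form a self-supporting set.

(c) The `if' part follows from (b). Suppose that there is no such $\Lambda$. By (b) and compactness, there is a valuation designating $\Gamma$ but not $\varphi$ whose restrictions to finite domains all survive. The valuations with this last property form a self-supporting set. Indeed, a demand at $\alpha$ has a surviving support on each finite domain containing $\alpha$, and compactness applies again. Now use (a).
\end{proof}

\begin{definition}
The system $\Sy$ \emph{characterizes} $\bL$ if $\models_{\For}$ coincides with $\vdash$. It \emph{decides $\bL$ in degree $k$} if, for every $\delta$ and all $\Gamma\cup\{\varphi\}\subseteq\sub(\delta)$,
\[
\Gamma\vdash\varphi\quad\text{iff}\quad\Gamma\models_{\sub(\delta)^{[k]}}\varphi.
\]
It is \emph{analytic} if every surviving row on a domain $\sub(\delta)$ extends to a level valuation.
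\end{definition}

In degree $1$, a formula is a theorem exactly when it is designated in all surviving rows of the table of its subformulas. To test an inference of size $n$, take for $\delta$ a product of its formulas, so that $|\sub(\delta)|\leq 2n$. Every finite domain lies in some $\sub(\delta)$. Hence, by Lemma~\ref{lem:basic}, a system that decides $\bL$ also characterizes it.

\section{A G\"odel--Dugundji theorem for Kearns's levels}\label{sec:kearns}

In this section the connectives are $\neg,\land,\lor,\to,\Box$, and modal logics are normal and carry their local consequence relation. The choice of classical primitives plays no role. We refer to~\cite{CZ97} for the standard systems.

\begin{definition}[Kearns semantics]
Let $\M$ be a finite Nmatrix and $N\subseteq\V$. Let $\Ke_0$ be the set of all valuations, and put
\[
\Ke_{n+1}=\{v\in\Ke_n\mid v(\alpha)\in N\text{ for each $\alpha$ designated by all members of }\Ke_n\}.
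\]
The pair $(\M,N)$ is a \emph{Kearns semantics} for $\bL$ if $\vdash$ is the consequence relation determined by $\Ke=\bigcap_n\Ke_n$.
\end{definition}

In~\cite{Kea81}, $N$ consists of the value `necessarily true'. We allow any $N$. The sets $\Ke_n$ are closed, so by compactness every theorem of $\bL$ is designated throughout some $\Ke_n$. Therefore
\begin{equation}\label{eq:N}
v(\beta)\in N\quad\text{for every $v\in\Ke$ and every theorem $\beta$ of $\bL$.}
\end{equation}

The idea of the proof is that finitely many values cannot distinguish the far end of a long chain from an arbitrary finite preorder.

\subsection{A chain of formulas}

We treat two cases together. If $\bL$ extends $\gl$, put $\varepsilon=1$ and $o_i=\Box^i\bot$. If $\bL$ extends $\sfo$, put $\varepsilon=0$, $o_0=\bot$ and $o_{i+1}=\Box p_i\lor\Box(\Box p_i\to o_i)$. These are the usual formulas bounding the depth of a frame. Assume from now on that $\bL$ has \emph{infinite depth}, that is, no $o_i$ is a theorem. In both cases $\bL$ proves
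\begin{equation}\label{eq:o}
o_i\to o_{i+1},\qquad \Box o_i\leftrightarrow o_{i+\varepsilon},\qquad \Box(o_{i+1}\to o_i)\leftrightarrow o_{i+\varepsilon}.
\end{equation}
In $\gl$ the last of these comes from L\"ob's axiom. In $\sfo$ each $o_i$ is equivalent to $\Box o_i$, and $\Box(o_{i+1}\to o_i)$ implies $\Box(\Box p_i\to o_i)$, hence $o_{i+1}$, hence $o_i$.

Make $\omega$ a frame in which $i$ sees $j$ iff $j+\varepsilon\leq i$. Then $\Box\omega=\omega$, and $\Box s=[0,m+\varepsilon)$ if $m$ is the least number outside $s$. For finite $s\subseteq\omega$ put $\chi(s)=\bigvee_{i\in s}(o_{i+1}\land\neg o_i)$ and $\chi(\omega\setminus s)=\neg\chi(s)$.

\begin{lemma}\label{lem:chi}
Up to equivalence in $\bL$, the map $\chi$ commutes with the Boolean operations and with $\Box$. Every theorem of $\bL$ is true throughout $\omega$ when the variables denote finite or cofinite sets.
\end{lemma}
\begin{proof}
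The formulas $o_{i+1}\land\neg o_i$ are pairwise incompatible, which gives the Boolean part. Also, $\chi([0,m))$ is equivalent to $o_m$. If $m$ is the least number outside $s$, then $\chi(s)$ follows from $o_m$ and implies $o_{m+1}\to o_m$. By~\eqref{eq:o}, $\Box\chi(s)$ is equivalent to $o_{m+\varepsilon}$, and so to $\chi(\Box s)$. If a theorem denotes $s$, then $\chi(s)$ is a theorem, by substitution. Were $s\neq\omega$, necessitation would prove some $o_{m+\varepsilon}$.
\end{proof}

For a finite preorder $C$, let $G(C)$ be the disjoint union of the frames $C$ and $\omega$ in which, in addition, every point of $C$ sees all of $\omega$. A set $a\subseteq G(C)$ is \emph{admissible} if $a\cap\omega$ is finite or cofinite. A model on $G(C)$ is admissible if the variables, and hence all formulas, denote admissible sets.

\subsection{Transferring a valuation}

We need a form of the pigeonhole principle. Let $E$ be a set of strictly increasing $k$-tuples of natural numbers. For $k=0$, call $E$ \emph{large} if it is non-empty. For $k>0$, call it large if $\{\bar\jmath\mid(i,\bar\jmath)\in E\}$ is large for infinitely many $i$. Induction on the length gives three facts.
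\begin{enumerate}
\item[(L1)] If a large set is a union of finitely many sets, one of them is large.
\item[(L2)] Deleting fixed coordinates from the members of a large set gives a large set.
\item[(L3)] Let $E,E'$ be large, and fix an interleaving of their coordinates and a bound. The increasing tuples above the bound which interleave a member of $E$ and a member of $E'$ in that way form a large set.
\end{enumerate}
For (L3), choose the entries from left to right: at each step there are infinitely many choices.

\begin{lemma}\label{lem:transfer}
Let $v$ be a valuation in a finite Nmatrix whose designated formulas form a consistent theory of $\bL$ containing every $\neg o_i$. Take an admissible model on $G(C)$ and a point $r\in C$. Then there is a valuation $u$ such that, for every $\alpha$:
\begin{enumerate}
\item[(a)] $u$ designates $\alpha$ iff $\alpha$ is true at $r$;
\item[(b)] if $\alpha$ is true throughout the model, then $u(\alpha)=v(\beta)$ for some theorem $\beta$ of $\bL$.
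\end{enumerate}
\end{lemma}
\begin{proof}
Passing to a generated submodel, assume that $r$ sees every point. Identify an admissible set $a$ with its characteristic function, and let $t$ be its eventual value on $\omega$. Put
\[
k(a)=\begin{cases}
0&\text{if $a$ has the value $t$ throughout $C$},\\
1&\text{if $a(r)\neq t$},\\
2&\text{otherwise.}
\end{cases}
\]
The \emph{word} of $a$ is the alternating binary word that starts with $t$ and has $k(a)$ changes. It ends with $a(r)$. For an increasing tuple $\bar\imath$ of length $k=k(a)$, take the symmetric difference
\[
a[\bar\imath]=(a\cap\omega)\mathbin{\triangle}[i_1,\infty)\mathbin{\triangle}\cdots\mathbin{\triangle}[i_k,\infty).
\]
This subset of $\omega$ is cofinite if $r\in a$, and finite otherwise. Complementing $a$ preserves $k(a)$ and complements $a[\bar\imath]$.

Let $a,b$ be admissible, and let $E,E'$ be large sets of $k(a)$-tuples and $k(b)$-tuples.

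\smallskip\noindent
{\bf Conjunction:} \emph{The set of $\bar l$ such that $(a\cap b)[\bar l]=a[\bar\imath]\cap b[\bar\jmath]$ for some $\bar\imath\in E$ and $\bar\jmath\in E'$ is large.}

Use only entries beyond the point from which $a$ and $b$ are constant on $\omega$. By (L3) and (L2), it suffices to interleave the changes of the two words so that their pointwise conjunction spells the word of $a\cap b$. This is immediate if one of the words is $0$ or $1$. Otherwise, picture $10$, $01$, $010$ and $101$ as a left half-line, a right half-line, an interval, and a line with a gap. Up to symmetry, the possibilities are these:
\begin{center}
\small
\begin{tabular}{cccl}
\toprule
$a$&$b$&$a\cap b$&interleaving\\
\midrule
$10$&$10$&$10$&any\\
$01$&$01$&$01$&any\\
$10$ or $01$&$101$&as for $a$&gap disjoint from the half-line\\
$101$&$101$&$101$&overlapping gaps\\
$10$&$01$&$0$ or $010$&half-lines disjoint, or overlapping\\
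$010$&non-constant&$0$ or $010$&interval outside, or inside, the other set\\
\bottomrule
\end{tabular}
\end{center}

\noindent
{\bf Box:} \emph{The set of $\bar l$ such that $(\Box a)[\bar l]=\Box(a[\bar\imath])$ for some $\bar\imath\in E$ is large.}

This is trivial if $a=G(C)$. If $\omega\not\subseteq a$, then $\Box a$ is the finite subset $\Box(a\cap\omega)$ of $\omega$, and $k(\Box a)=0$. Any $\bar\imath\in E$ with entries above the least number outside $a$ will do. If $\omega\subseteq a\neq G(C)$, then $k(a)\geq1$, and $\Box a$ includes $\omega$ but omits $r$. So $k(\Box a)=1$ and $\Box(a[\bar\imath])=[0,i_1+\varepsilon)=(\Box a)[i_1+\varepsilon]$, where $i_1$ takes infinitely many values.

\smallskip
Let $|\alpha|$ be the set denoted by $\alpha$. We choose $u(\alpha)$ by recursion so that the following set is large:
\[
E_\alpha=\{\bar\imath\mid v(\beta)=u(\alpha)\text{ for some $\beta$ equivalent in $\bL$ to }\chi(|\alpha|[\bar\imath])\}.
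\]
For a variable, (L1) provides such a value. Let $\alpha=\#(\alpha_1,\ldots,\alpha_m)$. By the two claims, complementation and Lemma~\ref{lem:chi}, there is a large set of $\bar l$ for which $\chi(|\alpha|[\bar l])$ is equivalent to some $\#(\beta_1,\ldots,\beta_m)$ with $v(\beta_j)=u(\alpha_j)$ for all $j$. By (L1), $v$ gives these formulas the same value for a large set of $\bar l$. Take this value as $u(\alpha)$. It belongs to $\tilde\#(u(\alpha_1),\ldots,u(\alpha_m))$, so $u$ is a valuation.

By the hypothesis on $v$, a formula equivalent to $\chi(s)$ is designated iff $s$ is cofinite. This gives (a). If $|\alpha|=G(C)$, the formula $\beta$ witnessing $E_\alpha\neq\emptyset$ is equivalent to $\chi(\omega)$, which gives (b).
\end{proof}

Recall that $\mathbf{S4.1.2}$, the extension of $\sfo$ by $\Box\Diamond p\leftrightarrow\Diamond\Box p$, is the logic of the finite preorders having a point which is seen by all points and sees only itself.

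\begin{theorem}[Limits of Kearns semantics]\label{thm:kearns}
No extension of $\gl$ of infinite depth has a Kearns semantics. An extension of $\sfo$ of infinite depth that has one is contained in $\mathbf{S4.1.2}$. In particular, $\gl$, $\mathbf{GL.3}$, $\grz$, $\mathbf{Grz.3}$ and $\mathbf{S4.3}$ have no Kearns semantics.
\end{theorem}
\begin{proof}
Suppose that $\bL$ has one. Since $\{\neg o_i\mid i\in\omega\}\nvdash\bot$, some $v\in\Ke$ satisfies the hypothesis of Lemma~\ref{lem:transfer}. Let $W$ be the set of valuations which that lemma produces from $v$, for all $C$, all admissible models and all $r$.

We show that $W\subseteq\Ke_n$ for every $n$. This is clear for $n=0$. Assume it for $n$, and let $\alpha$ be designated throughout $\Ke_n$. In every admissible model, $\alpha$ is true on $C$ by part (a). It is a theorem of $\bL$, so it is true on $\omega$ by Lemma~\ref{lem:chi}. By part (b) and~\eqref{eq:N}, $u(\alpha)\in N$ for all $u\in W$. Thus $W\subseteq\Ke_{n+1}$.

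It follows that the theorems of $\bL$ are true throughout every admissible model. If $\varepsilon=1$, let $C$ be one reflexive point and let $p$ denote $\omega$. Then $\Box(\Box p\to p)\to\Box p$ fails at that point, a contradiction. If $\varepsilon=0$, collapse $\omega$ to a single point. This is a p-morphism, and it pulls every model back to an admissible one. Hence $\bL$ is valid in all the finite frames described before the theorem. These include frames with a proper cluster and rooted frames with incomparable points, which refute $\grz$ and $\mathbf{S4.3}$ respectively.
\end{proof}

\begin{remark}
When the Boolean connectives of $\M$ act classically on designation, as in~\cite{CPS24}, the valid formulas determine the consequence relation, by compactness. So such a matrix cannot even yield the right set of theorems. The proof also covers the extra condition on the range of a valuation imposed at level $0$ in~\cite{LOPC25}, because $u$ takes only values taken by $v$.
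\end{remark}

\section{Truth-tables for the logics decidable in exponential time}\label{sec:exp}

Row deletion can be read as a game. \emph{Prover} points at a demand of the current row, and \emph{Skeptic} must answer with a support. We show that this game can run an alternating Turing machine whose tape is the row. Until Theorem~\ref{thm:exp}, fix $k\geq1$ and a logic $\bL$ decidable in time $2^{O(n^k)}$.

\subsection{Marking machines}

Call $b:\sub(\delta)\to\{0,1\}$ \emph{faulty} if $b^{-1}(1)\vdash\varphi$ for some $\varphi$ with $b(\varphi)=0$. Thus $b$ is not faulty iff it is a restriction of the characteristic function of a theory.

List the subformulas as $\delta=\delta_1,\ldots,\delta_n$, in the order in which a left-to-right depth-first search first visits them. The \emph{code} of $(\delta,b)$ is a word of length $n^2$. Its letter $(i,j)$ records $b(\delta_i)$, the main connective of $\delta_i$ if there is one, and the argument places of $\delta_i$ occupied by $\delta_j$. The code determines $(\delta,b)$ up to renaming variables, so the faulty codes can be recognized in time $2^{O(n^k)}$.

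Chandra, Kozen and Stockmeyer~\cite{CKS81} proved that alternating space $S$ equals deterministic time $2^{O(S)}$, for $S$ at least logarithmic. Hence the faulty codes are recognized by an alternating Turing machine $\mathcal A$ with a read-only input and one work tape. After enlarging the alphabet, we may assume that this tape has $n^k$ cells.

\begin{definition}
A \emph{marking machine} has finite sets of states, \emph{flags} and instructions. It runs on a domain $\Lambda$ with fixed bits $b:\Lambda\to\{0,1\}$. A \emph{configuration} consists of a state and a set of flags for each formula. The \emph{view} of $\alpha$ records its bit, its flags, its main connective (or that it is a variable), and the list of the flag sets of its arguments.

An \emph{instruction} is a tuple $(q,e,q',Y,g)$. Here $q,q'$ are states, $e$ is a view, $Y$ is a family of flag sets, and $g$ maps flag sets to flag sets. In state $q$, Prover picks such an instruction and a formula $\alpha$ with view $e$. Skeptic picks the new flag set of $\alpha$ from $Y$. All other flag sets are changed by $g$, and the state becomes $q'$. Prover wins if he picks an instruction with $Y=\emptyset$. Skeptic wins if Prover cannot move or if the play is infinite.

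Certain flags are called \emph{pointers}. The \emph{initial configuration at $\delta$} has a fixed state $q_0$, all pointers on $\delta$, and no other flags anywhere.
\end{definition}

\begin{lemma}\label{lem:machine}
There is a marking machine with the following property, for every $\delta$, every domain $\Lambda\supseteq\sub(\delta)^{[k]}$ and all bits $b$. From the initial configuration at $\delta$, Prover has a winning strategy if $b$ is faulty on $\sub(\delta)$, and Skeptic has one otherwise.
\end{lemma}
\begin{proof}
Each pointer will always be on exactly one formula, and one pointer stays on $\delta$. The following operations are available.

\smallskip\noindent
{\bf Tests and updates:} Give a state one instruction for each view of a formula carrying the pointer $x$, with $Y$ a singleton, and no other instructions. The move is then forced. In this way the machine can branch on the view at $x$ and change flags there. Using $g$, it can also erase a non-pointer flag everywhere, or bring another pointer to $x$.

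\smallskip\noindent
{\bf Choices:} Two instructions for the same view give Prover a choice of state. A two-element $Y$, followed by a test, gives Skeptic such a choice.

\smallskip\noindent
{\bf Moves:} Give a state an instruction for every view, in which $Y$ adds the pointer $y$ and $g$ removes it. This lets Prover put $y$ anywhere. A test at $x$ can then check that $y$ is on the $i$th argument of the formula at $x$. Likewise, a test at $y$ can check that it is on the $*$-product of the formulas at $x$ and $x'$. If the check fails, the machine enters a state without instructions. So, provided that the intended formula belongs to $\Lambda$, Prover must put $y$ on it or lose.

\smallskip
These operations suffice for a depth-first search from $\delta$. One flag marks the visited formulas. Each formula on the current branch carries a flag naming the argument being explored. To backtrack, the machine walks down from $\delta$ along these flags until it finds the parent of the current formula. By running a fresh search, it can move a pointer from $\delta_i$ to $\delta_{i+1}$ or $\delta_{i-1}$, and detect the ends of the list.

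Now simulate $\mathcal A$. Two pointers, on $\delta_i$ and $\delta_j$, represent the input head, and the scanned letter is read from the view at $\delta_i$. Another $k$ pointers, on $\delta_{i_1},\ldots,\delta_{i_k}$, represent the work head, with the cells ordered lexicographically. The symbol in that cell is kept in separate flags on $\delta_{i_1}*(\delta_{i_2}*(\cdots*\delta_{i_k}))$, absence of flags meaning a blank. These $n^k$ formulas are distinct and belong to $\Lambda$. Prover makes the existential choices and Skeptic the universal ones. Acceptance leads to instructions with $Y=\emptyset$, and rejection to a state without instructions.
\end{proof}

\subsection{Soundness, completeness and analyticity}

We turn this machine into a support system $\Sy_\bL$. Its values are the pairs $(e,q)$, where $e$ is a view and $q$ is a state or the new symbol \emph{idle}. A value is designated if its bit is $1$. The set $\V_0$ consists of the values with the view of a variable. The set $\tilde\#(a_1,\ldots,a_m)$ consists of all values whose view has main connective $\#$ and lists the flag sets of $a_1,\ldots,a_m$.

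A row is then the same thing as an arbitrary assignment, to each formula, of a bit, a flag set, and a state or \emph{idle}. We identify configurations with the rows in which all formulas have the same state. The rules, which have the form required in Definition~\ref{def:system}, are as follows. All of them keep every bit unchanged.
\begin{itemize}
\item[--] \emph{Start.} Every value triggers a rule which gives the chosen formula exactly the pointers, removes all flags from the other formulas, and puts every formula in state $q_0$.
\item[--] \emph{Step.} For each instruction $(q,e,q',Y,g)$, the value $(e,q)$ triggers a rule which gives the chosen formula the state $q'$ and a flag set in $Y$. Every other non-idle formula gets the state $q'$ and has its flags changed by $g$. Idle formulas stay idle and keep their flags.
\end{itemize}
The step demands of a configuration are Prover's moves, and their supports are Skeptic's answers. A start demand at $\alpha$ has one support, the initial configuration at $\alpha$.

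\begin{proposition}\label{prop:SL}
The system $\Sy_\bL$ decides $\bL$ in degree $k$. If $k=1$, it is analytic.
\end{proposition}
\begin{proof}
{\bf Soundness:} Let $v$ survive on $\sub(\delta)^{[k]}$. By the start rule, so does the initial configuration at $\delta$ with the bits of $v$. From there Skeptic can always answer with a surviving row, so she wins. By Lemma~\ref{lem:machine}, the bits of $v$ are not faulty on $\sub(\delta)$. Hence $v$ respects every valid inference inside $\sub(\delta)$.

\smallskip\noindent
{\bf Completeness:} Let $\Delta$ be a theory, and use its characteristic function as the bits on $\For$. Let $W_\Delta$ be the set of configurations from which Skeptic has a winning strategy. By Lemma~\ref{lem:machine} it contains every initial configuration, so it is non-empty and self-supporting. Thus some level valuation designates exactly $\Delta$. If $\Gamma\nvdash\varphi$, apply this to the theory generated by $\Gamma$ and use Lemma~\ref{lem:basic}(b).

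\smallskip\noindent
{\bf Analyticity:} Let $k=1$ and let $v$ survive on $\sub(\delta)$. Its bits are not faulty, so they come from a theory $\Delta$. For each surviving row $w$ on $\sub(\delta)$ with these bits, extend $w$ to $w^+$ by making all other formulas idle, without flags, and with the bits given by $\Delta$. The start demands of $w^+$ are supported in $W_\Delta$. Its step demands arise only in $\sub(\delta)$, and if $u$ supports such a demand of $w$, then $u^+$ supports that of $w^+$. So $W_\Delta$ together with the rows $w^+$ is self-supporting, and $v^+$ is a level valuation.
\end{proof}

We reach the main characterization.

\begin{theorem}[Logics with truth-tables]\label{thm:exp}
Let $k\geq 1$. A logic is decided in degree $k$ by some support system iff it is decidable in time $2^{O(n^k)}$. In particular, it has finite-valued truth-tables whose columns are just the subformulas iff it is decidable in time $2^{O(n)}$. In that case the system can be chosen analytic, so that the rows of each table are exactly the restrictions of the level valuations.
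\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:SL}. For the other, the initial table has $2^{O(n^k)}$ rows, and the deletion algorithm takes time polynomial in the size of that table.
\end{proof}

\begin{corollary}\label{cor:exp}
A logic is decided in some degree by a support system iff it belongs to EXPTIME.
\end{corollary}

\begin{example}\label{ex:logics}
The usual elimination of types decides $\gl$ in time $2^{O(n)}$. The same bound holds for $\grz$, since replacing $\Box\alpha$ by $\alpha\land\Box\alpha$ embeds it in $\gl$~\cite{CZ97} and at most doubles the size. So both logics have analytic finite-valued truth-tables, although they have no Kearns semantics. So does the finitary infinite-valued {\L}ukasiewicz logic: choose one of at most two linear pieces for each subformula, and solve a system of linear inequalities. On the other hand, implicational relevance logic is 2-EXPTIME-complete~\cite{Sch16}. It is decidable, but by the time hierarchy theorem it has no tables in any degree.
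\end{example}

\section{Simple RNmatrices for the recursively enumerable logics}\label{sec:re}

The preceding construction uses many rules, overwrites information, and treats the chosen column differently from the others. A simple system can only ask for a row above the present one. To program such systems we introduce an intermediate language.

\subsection{Programs}

Consider a finite relational vocabulary, with positive arities, containing a unary symbol $T$ and an $(m+1)$-ary symbol $S_\#$ for each $m$-ary connective. The \emph{standard} interpretation of $S_\#$ on a domain consists of the tuples $(\#(\alpha_1,\ldots,\alpha_m),\alpha_1,\ldots,\alpha_m)$ in it.

\begin{definition}
A \emph{stage} on a domain $\Lambda$ is a structure with universe $\Lambda$ in which each $S_\#$ includes its standard interpretation. We write $s\subseteq s'$ for inclusion of all relations. A \emph{program} is a finite set of \emph{clauses} $\Phi(\bar x)\leadsto\Psi(\bar x)$, where $\Phi$ and $\Psi$ are first-order formulas without quantifiers or equality. A \emph{model} of the program on $\Lambda$ is a set $X$ of stages such that, for every clause and every tuple $\bar\alpha$ from $\Lambda$,
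\[
\text{if $s\in X$ satisfies $\Phi(\bar\alpha)$, then some $s'\in X$ with $s\subseteq s'$ satisfies $\Psi(\bar\alpha)$.}
\]
\end{definition}

The clause $\neg\Phi\leadsto\bot$ says that $\Phi$ holds universally in every stage. We call it the \emph{constraint} $\Phi$.

\begin{lemma}[Compilation]\label{lem:compile}
For every program there are a simple system with $\V_0=\V$ and a number $k$ such that:
\begin{enumerate}
\item[(a)] for every stage $s$ of a model on $\For$, some level valuation designates exactly the set $T^s$;
\item[(b)] for every domain $\Lambda$ and every row $v$ surviving on $\Lambda^{[k]}$, there is a stage $s$ of a model on $\Lambda$ such that $T^s$ is the set of members of $\Lambda$ designated by $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct a persistent system, and then reduce its pairs to one. Choose $\ell$ at least as large as all arities, and such that the clauses use only $x_1,\ldots,x_\ell$. An \emph{atom} is an atomic formula in these variables. The atoms true of $\bar\alpha=(\alpha_1,\ldots,\alpha_\ell)$ will be recorded in the column
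\[
\langle\bar\alpha\rangle=\alpha_1*(\alpha_2*(\cdots*(\alpha_\ell*\alpha_\ell))).
\]
Marks will force different columns to agree.

\smallskip\noindent
{\bf The system:} A \emph{mark} is a pair $(P,j)$, where $P\neq T$ is a relation symbol and $j$ is one of its argument places. A \emph{label} consists of a bit and a set of marks. A value is a triple $(\lambda,h,\theta)$ of a label, a list of at most $\ell$ labels, and a set of atoms. It is \emph{full} if $h$ has length $\ell$. For values that are not full we require $\theta=\emptyset$. For full values we require:
\begin{enumerate}
\item[(V1)] $T(x_i)\in\theta$ iff the bit of $h_i$ is $1$;
\item[(V2)] $P(x_{i_1},\ldots,x_{i_r})\notin\theta$ whenever $h_{i_j}$ carries $(P,j)$ for all $j$.
\end{enumerate}
A value is designated if the bit of $\lambda$ is $1$. The set $\tilde\#(a_1,\ldots,a_m)$ consists of the values $(\lambda,h,\theta)$ such that:
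\begin{enumerate}
\item[(V3)] if $\#$ is $*$, then $h$ is the label of $a_1$ followed by the list of $a_2$, cut to length at most $\ell$; otherwise $h$ is empty;
\item[(V4)] if the label of $a_j$ carries $(S_\#,j+1)$ for all $j\leq m$, then $\lambda$ does not carry $(S_\#,1)$.
\end{enumerate}
This set is non-empty: put no marks in $\lambda$, and put in $\theta$ only what (V1) requires. In every row, $\langle\bar\alpha\rangle$ has a full value whose list consists of the labels of $\alpha_1,\ldots,\alpha_\ell$.

Let $(\lambda,h,\theta)\preceq(\lambda',h',\theta')$ if the bit of $\lambda$ is at most that of $\lambda'$ and $\theta\subseteq\theta'$. The preorder ignores marks. There are two kinds of pairs $(U,F)$, all consisting of full values.
\begin{itemize}
\item[--] For a clause $\Phi\leadsto\Psi$, the set $U$ requires that $\theta$, read as a truth assignment, satisfy $\Phi$. The set $F$ requires that it satisfy $\Psi$.
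\item[--] For an atom $P(x_{i_1},\ldots,x_{i_r})$ with $P\neq T$, the set $U$ requires that the atom be absent from $\theta$. The set $F$ requires that $h_{i_j}$ carry $(P,j)$ for all $j$.
\end{itemize}

\noindent
{\bf Proof of (a):} Take a stage $s$ of the model. Either place no marks, or choose one tuple $\bar\gamma$ outside one relation $P^s$, $P\neq T$, and place $(P,j)$ on $\gamma_j$ alone, for each $j$. Let the bits be given by $T^s$. Let the lists be empty on variables and given by (V3) elsewhere. A formula with a list of length $\ell$ has the form $\alpha_1*(\cdots*(\alpha_\ell*\beta))$; let its $\theta$ consist of the atoms true of $\bar\alpha$ in $s$. This is a valuation: (V2) holds since $\bar\gamma\notin P^s$, and (V4) holds since $s$ contains all standard tuples.

The valuations obtained in this way from the model form a self-supporting set. A demand of the first kind is supported using the stage $s'\supseteq s$ provided by the model. A demand of the second kind is supported by keeping $s$ and marking the tuple in question.

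\smallskip\noindent
{\bf Proof of (b), with $k=\ell+1$:} For a surviving row $v$ define a structure $s_v$ on $\Lambda$. Its relation $T$ is given by the bits. For $P\neq T$, it contains $P(\bar\gamma)$ if $v$ \emph{records} this fact: that is, for some $\bar\alpha\in\Lambda^\ell$ the set $\theta$ of $v(\langle\bar\alpha\rangle)$ contains an atom $P(x_{i_1},\ldots,x_{i_r})$ with $\bar\gamma=(\alpha_{i_1},\ldots,\alpha_{i_r})$.

Suppose that such an atom is absent from $v(\langle\bar\alpha\rangle)$. Then some surviving $w\succeq v$ places $(P,j)$ on $\gamma_j$ for all $j$. By (V2), $w$ does not record $P(\bar\gamma)$ in any column. As $v\preceq w$, neither does $v$. Moreover, if $P$ is $S_\#$, then $\bar\gamma$ is not a standard tuple, by (V4).

It follows that $s_v$ is a stage, and that $v(\langle\bar\alpha\rangle)$ lists exactly the atoms true of $\bar\alpha$ in $s_v$. Also, $v\preceq w$ implies $s_v\subseteq s_w$. By the pairs of the first kind, the stages $s_v$ form a model.

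\smallskip\noindent
{\bf Reduction to one pair:} Index the pairs as $(U_c,F_c)$, for $c\in\mathbb Z_\mu$. The new values are triples $(a,c,e)$, where $a$ is an old value, $c\in\mathbb Z_\mu$ is a \emph{counter}, and $e$ is an old value or a blank. The first component follows the old Nmatrix and determines designation. The $*$-product of $(a_1,c_1,e_1)$ and $(a_2,c_2,e_2)$ has $c=c_2+1$ and $e=a_1$. The other connectives give $c=0$ and a blank. Put $(a,c,e)\preceq(a',c',e')$ if $a\preceq a'$, $c=c'$, and either $e\preceq e'$ or both are blank. The single pair is
\[
U=\{(a,c,e)\mid e\in U_c\},\qquad F=\{(a,c,e)\mid e\in F_c\}.
\]
Thus the column $\alpha*\beta$ makes the old demand at $\alpha$ for the pair named by its counter.

Lift the old level valuations by giving variables the counter $0$ and a blank. All lifts have the same counters, and they form a self-supporting set. This gives (a).

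For (b), take $k=\ell+1+\mu$. Fix $\beta_1\in\Lambda$ and put $\beta_{i+1}=\beta_1*\beta_i$. For $\alpha\in\Lambda^{[\ell+1]}$, the columns $\alpha*\beta_1,\ldots,\alpha*\beta_\mu$ belong to $\Lambda^{[k]}$, and in each row their counters exhaust $\mathbb Z_\mu$. Supports preserve counters. Hence the first components of the surviving rows, restricted to $\Lambda^{[\ell+1]}$, form a self-supporting set for the old system. Now apply (b) for that system.
\end{proof}

\subsection{The scope of level valuations}

\begin{theorem}[Logics with level valuations]\label{thm:re}
The following are equivalent for a logic $\bL$:
\begin{enumerate}
\item[(1)] $\bL$ is characterized by a support system;
\item[(2)] $\bL$ is characterized by a simple system;
\item[(3)] the finite valid inferences of $\bL$ are recursively enumerable.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Lemma~\ref{lem:basic}(c). Assume (3). By Lemma~\ref{lem:compile} with $\Lambda=\For$, it suffices to find finitely many constraints such that the sets $T^s$, for the stages $s$ on $\For$ satisfying them, are exactly the theories.

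We use Horn clauses with connectives as function symbols. A term $\#(\bar x)$ is removed by replacing it with a new variable $y$ and adding the premise $S_\#(y,\bar x)$. In every stage the resulting clause implies the original one, and the two are equivalent when the $S_\#$ are standard.

Fix effective lists $\psi_0,\psi_1,\ldots$ of the formulas and $\Gamma_0=\emptyset,\Gamma_1,\ldots$ of their finite sets. The following relations on $\omega$ are recursively enumerable:
\[
\begin{array}{ll}
\rl{Var}(c,i):\ \psi_c=p_i, &\rl{Con}_\#(c,c_1,\ldots,c_m):\ \psi_c=\#(\psi_{c_1},\ldots,\psi_{c_m}),\\
\rl{Der}(g,c):\ \Gamma_g\vdash\psi_c,\quad &\rl{Add}(g,c,g'):\ \Gamma_{g'}=\Gamma_g\cup\{\psi_c\}.
\end{array}
\]
Every such relation is defined in the least model of finitely many Horn clauses over zero and successor~\cite[\S9]{Llo87}. For a formula $z$, use the distinct formulas $z^0=z$ and $z^{i+1}=z*z^i$ as numerals. Give each predicate in these clauses an extra argument $z$, written as a subscript. Replace zero by $z$ and the successor of $x$ by $z*x$. Restrict the original variables to a predicate $\rl{Num}_z$, with the clauses $\rl{Num}_z(z)$ and $\rl{Num}_z(x)\to\rl{Num}_z(z*x)$. The least solution is then a copy of the four relations on the numerals of each $z$. Add the clauses
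\begin{align*}
&\rl{Entry}_z(z,x*y,x),\qquad \rl{Entry}_z(i,y,u)\to\rl{Entry}_z(z*i,x*y,u),\\
&\rl{Var}_z(c,i)\land\rl{Entry}_z(i,l,u)\to\rl{Inst}_z(c,l,u),\\
&\rl{Con}_{\#,z}(c,c_1,\ldots,c_m)\land\textstyle\bigwedge_j\rl{Inst}_z(c_j,l,u_j)\to\rl{Inst}_z(c,l,\#(u_1,\ldots,u_m)),\\
&\rl{All}_z(z,l),\qquad \rl{Add}_z(g,c,g')\land\rl{All}_z(g,l)\land\rl{Inst}_z(c,l,u)\land T(u)\to\rl{All}_z(g',l),\\
&\rl{Der}_z(g,c)\land\rl{All}_z(g,l)\land\rl{Inst}_z(c,l,u)\to T(u).
\end{align*}
A formula $l$ defines a substitution $\sigma_l$. If $l=u_0*(\cdots*(u_i*y))$, then $u_i$ is the $i$th \emph{entry} of $l$ and $\sigma_l(p_i)=u_i$. If there is no $i$th entry, $\sigma_l(p_i)=p_i$.

Let $T$ be a theory. Take the standard $S_\#$ and the least solution of the arithmetical clauses. Read $\rl{Entry}_z(z^i,l,u)$ as `$u$ is the $i$th entry of $l$', $\rl{Inst}_z(z^c,l,u)$ as $u=\sigma_l(\psi_c)$, and $\rl{All}_z(z^g,l)$ as $\sigma_l(\Gamma_g)\subseteq T$. All clauses hold, the last one by structurality.

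Conversely, let a stage satisfy the clauses, and let $\Gamma_g\vdash\psi_c$ with $\Gamma_g\subseteq T$. Take any $z$, and an $l$ whose entries begin $p_0,p_1,\ldots$ up to the last variable involved. Induction on formulas gives $\rl{Inst}_z(z^e,l,\psi_e)$ for all $\psi_e$ in these variables. Then $\rl{All}_z(z^g,l)$ follows, and so does $T(\psi_c)$. As $\bL$ is finitary, $T$ is a theory.
\end{proof}

There are finitely axiomatizable intermediate logics that are undecidable, and ones that are Kripke incomplete (see~\cite{CZ97}). By Theorem~\ref{thm:re}, level valuations of exactly the form used for $\ipl$ characterize them all. Such valuations therefore need not yield a decision procedure, and they reach logics that Kripke frames do not.

\section{Simple truth-tables and polynomial space}\label{sec:pspace}

\subsection{The cost of persistent tables}

\begin{proposition}\label{prop:space}
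For a fixed persistent system, survival of a row on a finite domain $\Lambda$ can be decided in space polynomial in $|\Lambda|$.
\end{proposition}
\begin{proof}
A \emph{request} is a pair $(j,\alpha)$. A row $w$ \emph{makes} it if $w(\alpha)\in U_j$, and \emph{meets} it if $w(\alpha)\in F_j$. Given $v$, let $K$ be the set of rows $w$ with $v\preceq w\preceq v$. By recursion, compute the set $Z^+$ of requests met by surviving rows strictly above $v$. Let $Z_0$ contain all requests, and put
\begin{align*}
K_i&=\{w\in K\mid w\text{ makes only requests in }Z_i\},\\
Z_{i+1}&=Z^+\cup\{\text{requests met by members of }K_i\}.
\end{align*}
Both sequences decrease. At the limit, $K_i\cup\Lv(\Lambda)$ is self-supporting, so the members of $K_i$ survive. Conversely, $K\cap\Lv(\Lambda)\subseteq K_i$ for all $i$ by induction, because a support of a member of $K$ lies in $K$ or strictly above $v$. Thus $v$ survives iff it belongs to the limit.

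The sets $K_i$ need not be stored: we run through the rows one at a time and keep only sets of requests. The depth of the recursion is at most $|\V|\cdot|\Lambda|$.
\end{proof}

\subsection{A program for a logic in PSPACE}

Fix a logic $\bL$ in PSPACE. Let $\rho$ be the vocabulary consisting of the $S_\#$ and a unary symbol $\rl{Th}$. A finite $\rho$-structure is \emph{good} if it is isomorphic to a domain with the standard $S_\#$ in which $\rl{Th}$ is the restriction of a theory.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(a)] Goodness is decidable in polynomial space.
\item[(b)] Equip $\For$ with the standard $S_\#$ and a theory $\Delta$. Every finite non-empty induced substructure is good.
\item[(c)] Let $\Gamma\vdash\varphi$, with $\Gamma\cup\{\varphi\}$ inside a domain $\Lambda$. If a map $\Lambda\to\mathfrak A$ preserves the standard $S_\#$, sends $\Gamma$ into $\rl{Th}$ and sends $\varphi$ outside $\rl{Th}$, then $\mathfrak A$ is not good.
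\end{enumerate}
\end{lemma}
\begin{proof}
(a) Check that each element is the first entry of at most one fact $S_\#(\ldots)$, that distinct elements do not have the same connective and arguments, and that the argument relation is acyclic. The structure is then a domain, its remaining elements being read as distinct variables. It is good iff $\rl{Th}\nvdash\varphi$ for every element $\varphi$ outside $\rl{Th}$.

(b) The substructure passes the syntactic checks, so it is isomorphic to a domain. The map from that domain back into $\For$ respects the connectives, and hence agrees with a substitution $\sigma$. Finally, $\sigma^{-1}(\Delta)$ is a theory.

(c) If $\mathfrak A$ were good, the map would agree with a substitution, contrary to structurality.
\end{proof}

We apply two standard results. First, PSPACE equals alternating polynomial time~\cite{CKS81}. So there are $d\geq1$ and a polynomial-time winning condition for the following game on a finite linearly ordered $\rho$-structure $\mathfrak A$. There is one round for each $d$-tuple of elements, in lexicographic order. In each round Prover chooses a bit, and then Skeptic chooses one. Skeptic has a winning strategy if $\mathfrak A$ is good, and Prover has one otherwise. (On one-element structures the winning condition gives the answer directly.) We record a play by facts $A_b(\bar t)$ and $B_c(\bar t)$, meaning that in round $\bar t$ the players chose $b$ and $c$.

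Second, on finite structures with a successor relation and its endpoints, every polynomial-time property is expressed by the derivability of $\bot$ from a fixed finite set of function-free Horn clauses~\cite{Gra92}. The premises of these clauses may use the input relations, their complements and auxiliary relations. Their conclusions are auxiliary atoms or $\bot$. Let $H$ be such a set for the property that Prover wins a completed play. Its input symbols are $\rl{First}$, $\rl{Succ}$, $\rl{Last}$, $A_0,A_1,B_0,B_1$, and $P$ and its complement $\overline P$ for $P\in\rho$. All of them occur only positively in premises. No equality is needed, since equality, inequality and the complements of the order relations are definable by Horn clauses from the successor. We include in $H$ clauses defining the lexicographic successor $\rl{Next}(\bar t,\bar u)$ on $d$-tuples.

\begin{definition}
The program $\Pi_\bL$ has the following constraints.
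\begin{enumerate}
\item[(C1)] The relation $<$ is asymmetric, and $x<z$ implies $x<y\lor y<z$. (So incomparability is an equivalence relation whose classes are linearly ordered.) Each $P\in\rho$ is invariant under this equivalence, and $\overline P$ is its complement.
\item[(C2)] $\neg T(z)\to(\rl{Th}(x)\leftrightarrow T(x))$.
\item[(C3)] The clauses of $H$, with every variable restricted to a unary relation $\rl{In}$.
\end{enumerate}
Its other clauses are the following, where $b\in\{0,1\}$ and $\rl{Move}_b(\bar t)$ abbreviates $A_b(\bar t)\land(B_0(\bar t)\lor B_1(\bar t))$:
\begin{align*}
\neg T(z)&\leadsto\rl{First}(x)\land\rl{In}(x)\land\neg\rl{Past}(x),\tag{D1}\\
\rl{In}(x)\land\neg\rl{Past}(x)\land x<y&\leadsto\rl{Succ}(x,y)\land\rl{In}(y)\land\neg\rl{Past}(y),\tag{D2}\\
\rl{In}(x)\land\neg\rl{Past}(x)\land\rl{First}(y)&\leadsto\rl{Last}(x)\land\rl{Now}(\bar y)\land\neg\rl{Done}(\bar y),\tag{D3}\\
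\rl{Now}(\bar t)\land\neg\rl{Done}(\bar t)\land\rl{Next}(\bar t,\bar u)&\leadsto\rl{Move}_b(\bar t)\land\rl{Now}(\bar u)\land\neg\rl{Done}(\bar u),\tag{D4}\\
\rl{Now}(\bar t)\land\neg\rl{Done}(\bar t)&\leadsto\rl{Move}_b(\bar t).\tag{D5}
\end{align*}
In (D3), $\bar y$ is the $d$-tuple $(y,\ldots,y)$.
\end{definition}

By (D1)--(D3), Prover lists finitely many formulas. By (D4) and (D5), the game is played on them. The negative conjuncts keep Skeptic from skipping Prover's next turn.

\begin{lemma}[Soundness]\label{lem:sound}
Let $\Lambda$ be a finite domain containing $\Gamma\cup\{\varphi\}$, and let $\Gamma\vdash\varphi$. If $s$ is a stage of a model of $\Pi_\bL$ on $\Lambda$ and $\Gamma\subseteq T^s$, then $\varphi\in T^s$.
\end{lemma}
\begin{proof}
Suppose that $\varphi\notin T^s$. By (C2), $\rl{Th}$ and $T$ agree in $s$. Choose representatives $\alpha_1<\cdots<\alpha_n$ of the incomparability classes of $s$, and let $\mathfrak A$ be the $\rho$-structure that $s$ induces on them. By (C1), the map taking each formula to its representative satisfies the hypothesis of Lemma~\ref{lem:good}(c). So Prover has a winning strategy on $\mathfrak A$.

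Build an increasing sequence of stages of the model, starting from $s$. Apply (D1) with $z=\varphi$ and $x=\alpha_1$. Apply (D2) to each pair $\alpha_i,\alpha_{i+1}$ in turn, and then (D3) with $x=\alpha_n$ and $y=\alpha_1$. By (C3), $\rl{Next}$ now holds between consecutive $d$-tuples of representatives. Go through these tuples using (D4), and (D5) for the last one. Choose each $b$ by Prover's strategy, and take as Skeptic's answer any $c$ for which $B_c(\bar t)$ holds in the new stage.

Facts are never lost along the sequence. So the final stage contains all input facts describing the ordered structure $\mathfrak A$ and a play won by Prover, and its relation $\rl{In}$ contains every $\alpha_i$. From these facts $H$ derives $\bot$, and additional facts do not affect the derivation. This contradicts (C3).
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
For every theory $\Delta$, some model of $\Pi_\bL$ on $\For$ has a stage with $T=\Delta$.
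\end{lemma}
\begin{proof}
Fix a linear order $<$ on $\For$. Every stage will have this order, the standard $S_\#$, the set $\rl{Th}=\Delta$, and the true complements $\overline P$. By Lemma~\ref{lem:good}(b), we can fix a winning strategy for Skeptic on each finite non-empty induced substructure. There are three kinds of stages.
\begin{itemize}
\item[--] The \emph{root} has $T=\Delta$.
\item[--] For each sequence $\alpha_1<\cdots<\alpha_n$ with $n\geq1$ there is a \emph{listing stage}. It has $T=\For$, $\rl{In}=\{\alpha_1,\ldots,\alpha_n\}$, $\rl{First}=\{\alpha_1\}$, $\rl{Past}=\rl{In}\setminus\{\alpha_n\}$, and $\rl{Succ}$ is the successor relation of the sequence.
\item[--] For each such sequence, and each play of $r\leq n^d$ rounds on it which follows Skeptic's strategy, there is a \emph{playing stage}. It extends the listing stage by $\rl{Past}=\rl{In}$ and $\rl{Last}=\{\alpha_n\}$. The relation $\rl{Done}$ consists of the first $r$ tuples, $\rl{Now}$ consists of the first $\min(r+1,n^d)$ tuples, and $A_b,B_c$ record the moves made.
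\end{itemize}
In each stage, the auxiliary relations of $H$ are the least ones satisfying those clauses in (C3) whose conclusion is not $\bot$. All relations not mentioned are empty.

Stages increase when a sequence is begun or extended, and when a play is begun or extended. Each stage is contained in that of a completed play, which Skeptic wins, so $\bot$ is never derived. Thus (C3) holds, and (C1) and (C2) are clear.

The left side of (D1) holds only at the root, and the listing stage of the one-element sequence $x$ answers it. The left sides of (D2) and (D3) hold only in listing stages, with $x=\alpha_n$. They are answered by appending $y$, and by beginning the play. The left sides of (D4) and (D5) hold only in playing stages, with $\bar t$ the next round and, in (D4), $\bar u$ its successor. They are answered by adding Prover's bit $b$ and Skeptic's reply.
\end{proof}

\begin{theorem}[Logics with simple truth-tables]\label{thm:pspace}
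The following are equivalent for a logic $\bL$:
\begin{enumerate}
\item[(1)] $\bL$ is decided in some degree by a simple system;
\item[(2)] $\bL$ is decided in some degree by a persistent system;
\item[(3)] $\bL$ belongs to PSPACE.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). The tables have polynomially many columns, so (2) implies (3) by Proposition~\ref{prop:space}. Assume (3), and apply Lemma~\ref{lem:compile} to $\Pi_\bL$, obtaining a simple system and a number $k$. Let $\Gamma\cup\{\varphi\}\subseteq\sub(\delta)$. If $\Gamma\vdash\varphi$, then $\Gamma\models_{\sub(\delta)^{[k]}}\varphi$ by Lemmas~\ref{lem:compile}(b) and~\ref{lem:sound}. If $\Gamma\nvdash\varphi$, then Lemmas~\ref{lem:complete} and~\ref{lem:compile}(a) give a level valuation designating exactly the theory generated by $\Gamma$. Its restriction to $\sub(\delta)^{[k]}$ survives and refutes the inference.
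\end{proof}

\section{Related works}\label{sec:related}

{\bf(1)} The deletion algorithm is due to Gr\"atz~\cite{Gra22}, and we took the definition of levels by supports from Leme, Coniglio and Lopes~\cite{LCL}. Lahav and Zohar gave a different effective treatment of levels for $\mathbf K$ and $\mathbf{KT}$~\cite{LZ22}. The most extensive positive result known to us is the one for the modal cube~\cite{LOPC25}. Provers based on these semantics, and a $2$-valued variant of the tables for $\ipl$, appear in~\cite{LOP26}. Row deletion is a relative of Pratt's elimination of types~\cite{Pra79}, and support conditions resemble the non-deterministic Kripke semantics that Lahav and Avron extract from sequent rules~\cite{LA13}. Those methods start from a semantics or a calculus of a given form. Our constructions start from an arbitrary algorithm.\\[1mm]
{\bf(2)} Caleiro and Marcelino describe families of axioms that can be added to a finite, possibly partial, Nmatrix while keeping it finite~\cite{CM21}. Coniglio, Paw{\l}owski and Skurt obtain L\"ob's axiom by imposing it directly as a restriction on valuations, and leave its treatment by Nmatrices open~\cite{CPS24}. Theorem~\ref{thm:kearns} shows that a finite Nmatrix with Kearns's levels cannot replace that restriction. The earlier uncharacterizability theorems~\cite{God32,Dug40,Gra22,LCL} concern matrices or Nmatrices without levels.\\[1mm]
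{\bf(3)} Several ingredients come from computability and descriptive complexity. Besides alternation~\cite{CKS81} and Horn definability~\cite{Gra92}, Theorem~\ref{thm:re} follows Kleene's idea of finite axiomatization by auxiliary predicates~\cite{Kle52}. Our programs are close to Bonner's hypothetical Datalog~\cite{Bon90}, and their use of persistence to express alternation goes back to Statman's proof that $\ipl$ is PSPACE-complete~\cite{Sta79}. Guessing an order, and an equivalence relation in place of equality, is a known device for queries closed under homomorphisms; see~\cite{BCKRT21}. What is added here is the realization of these computations by a finite Nmatrix and conditions that compare two rows column by column.

\section{Concluding remarks}\label{sec:final}

We have identified the logics that have finite-valued truth-tables with row deletion, those that have tables with the intuitionistic deletion rule, and those that have level valuations. In each case the answer is a standard class from complexity or computability theory. Kearns's levels do not behave in this way, since they already miss $\gl$ and $\mathbf{S4.3}$.

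Our matrices are large, and their values describe computations. They do not have the intuitive reading of the three values for $\ipl$. For a particular logic, the remaining task is thus to find a small and meaningful matrix.

Two general questions are left open. Theorem~\ref{thm:exp} keeps the columns of~\cite{LCL} and allows more general rules, while Theorem~\ref{thm:pspace} keeps the rule and allows more columns. A logic decided by a simple system in degree $1$ satisfies both complexity bounds, but we do not know an exact description of these logics. Nor do we have a full description of the modal logics with a Kearns semantics.

\end{document}
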